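\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pc}{\Psi^{\rm comp}}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Open quantum maps from an absorbing Poincar\'e section}
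\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of the result}

Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ} showed that when the
trapped set of a scattering system has a Poincar\'e section, the
resonances near the real axis are the zeros of a finite determinant
built from a quantization of the return map. In this paper we give a
short proof of their theorem. The matrix is defined by an explicit
formula, and no escape functions or weighted spaces are needed.

The main example is
\[ P=-h^2\Delta+V(x)-1\,,\qquad V\in\CIc(\RR^n;\RR)\,. \]
Let $p=|\xi|^2+V(x)-1$ and $\Phi^t=\exp tH_p$, and suppose that
$dp\ne0$ on $p^{-1}(0)$. The trapped set $K_E$ is the union of the
bounded trajectories in $p^{-1}(E)$. The resolvent $R(z)=(P-z)^{-1}$,
$\Im z>0$, continues meromorphically across the real axis as an
operator $L^2_{\rm comp}\to L^2_{\rm loc}$. Its poles are the
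resonances, and their multiplicities are
\[ m_R(z)=\rank\oint_z\psi R(w)\psi\,dw\,, \]
where $\psi\in\CIc(\RR^n)$ equals $1$ on a large ball. We study them in
\[ \cR=\cR(\delta,M_0,h)
   =[-\delta,\delta]+i[-M_0h\log(1/h),M_0h\log(1/h)]\,. \]

If $K_0$ has topological dimension one, it is cut by a Poincar\'e
section $\Sigma$. We identify $\Sigma$ with a subset of $T^*Y$, where
$Y$ is a finite disjoint union of copies of $\RR^{n-1}$, and write
$F_E$ for the return map at energy $E$.

\begin{thm}\label{t:1}
Assume that $K_0$ is a hyperbolic set of topological dimension one or,
more generally, that the assumptions of \S\S\ref{s:op}--\ref{s:dyn}
hold. Let $\delta>0$ be small enough and let $M_0>0$. Then there are
$h_0,C_0>0$ and, for $0<h\le h_0$, orthogonal projections $\Pi_h$ and
operators $\cM(z,h)$ on $L^2(Y)$, holomorphic in $z\in\cR$, such that
the matrices
\[ M(z,h)=\Pi_h\,\cM(z,h)\,\Pi_h \]
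have the following properties.
\begin{enumerate}
\item[(i)] The resonances of $P$ in $\cR$ are the zeros of
$\zeta(z,h)=\det(I-M(z,h))$, with the same multiplicities.
\item[(ii)] $\cM(z,h)$ is an $h$-Fourier integral operator quantizing
$F_{\Re z}$ in the sense of \S\ref{s:quant}, and
$\|M(z,h)-\cM(z,h)\|=\cO(h^\infty)$.
\item[(iii)] $h^{1-n}/C_0\le\rank M(z,h)\le\rank\Pi_h\le C_0h^{1-n}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1]{NSZ} with two small improvements. In that
paper $M=\Pi_h\cM\Pi_h+\cO(h^L)$, by a construction which depends on
$L$, and the weights make the amplitude of $\cM$ mildly exotic. Here
there is no remainder, and for real $z$ the amplitude is an ordinary
symbol. Theorem~\ref{t:2} in \S\ref{s:res} also expresses and bounds
the resolvent in terms of $(I-M)^{-1}$.

\medskip
\noindent{\em The idea of the proof.}
Take $P=hD_t$ on a circle of length $T$. Let $R_+u$ be the amplitude of
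$u$ at $t=0$. Let $R_-v=\chi'(t)e^{izt/h}v$, where $\chi$ steps from
$0$ to $1$ just after that point. In the operator
\[ Q(z)=(i/h)(P-z)+R_-R_+ \]
the second term measures the arriving wave and emits its negative.
Nothing gets through, so $Q(z)$ is invertible for every $z$, and
$R_+Q(z)^{-1}R_-=e^{izT/h}$. As $R_-R_+$ has rank one, the eigenvalues
of $P$ are the solutions of $R_+Q(z)^{-1}R_-=1$.

In general we place such an absorber over a neighbourhood $S$ of
$K_0\cap\Sigma$. This removes all trapping, and propagation of
singularities gives a polynomial bound on $Q(z)^{-1}$. The remaining
danger is that a wave which slips past the edge of the absorber comes
back later, adding iterates of $F_E$ to $\cM$. We exclude this by the
choice of $S$: it consists of the points which take a long time to
leave a large ball, both in the past and in the future.

\medskip
\noindent{\em Relation to earlier work.}
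The proof in \cite{NSZ} first solves a Grushin problem microlocally
near $K_0$. To make it well posed, the authors deform the norms on
$\RR^n$ and on $Y$ by escape functions adapted to the section, and then
assemble an approximate inverse region by region. These steps are
replaced here by Lemma~\ref{l:S} and Proposition~\ref{p:WF}. We keep
from \cite{NSZ} the setting, the small scaling angle, and the form of
the operators $R_\pm$, which goes back to Sj\"ostrand and Zworski
\cite{SZ2}. In \cite{NSZ} the source $R_-$ lies upstream of $R_+$;
here the order is reversed. A single hyperbolic orbit had been treated
by G\'erard and Sj\"ostrand \cite{GS}. For convex obstacles, and for
applications to fractal Weyl bounds and spectral gaps, see
\cite{NSZ2,Va}.

Several other ingredients are borrowed. Removing trapping by a
pseudodifferential absorbing term is standard, see for instance
\cite{DZ}. The difference here is that the absorber has rank
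$\cO(h^{1-n})$ and yields exactly one step of the return map. Proving
resolvent bounds by contradiction follows Burq \cite{Bu} and Bony,
Fujii\'e, Ramond and Zerzeri \cite{BFRZ}. Lemma~\ref{l:prop} is a form
of known results on logarithmic strips \cite{Ma,BM}, and we include its
proof. The set $S$ is an isolating block in the spirit of Conley and
Easton \cite{CE}; a similar convexity condition is used in \cite{DG}.

\medskip
\noindent{\em Comments on the physics literature.}
Quantized Poincar\'e maps were introduced by Bogomolny \cite{Bo}.
Prosen \cite{Pr} obtained an exact version by cutting configuration
space along a hypersurface and attaching waveguides, and Ozorio de
Almeida and Vallejos \cite{OV} decomposed scattering systems in a
similar way. The operator $Q(z)$ may be viewed as a phase space
counterpart of such a cut.

\medskip
\noindent{\em Organization of the paper.}
In \S\ref{s:ass} we state the assumptions and construct $S$. In
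\S\ref{s:pre} we recall the semiclassical calculus and complex scaling,
and prove the propagation lemma. The operator $Q(z)$ is defined and
inverted in \S\ref{s:abs}. In \S\ref{s:eff} we identify $\cM$ and
complete the proof of Theorem~\ref{t:1}.

\section{Assumptions and classical dynamics}\label{s:ass}

\subsection{The quantum Hamiltonian}\label{s:op}
As in \cite[\S 2.1]{NSZ}, let
\[ P=\sum_{|\alpha|\le2}a_\alpha(x,h)(hD_x)^\alpha \]
be self-adjoint on $L^2(\RR^n)$ with domain $H^2(\RR^n)$. The
coefficients are bounded with all derivatives, uniformly in $h$, and
$a_\alpha=a_\alpha^0+\cO(h)$ in $\CI$. Those with $|\alpha|=2$ are
independent of $h$ and define an elliptic operator. All of them extend
holomorphically to a sector $\{|\Re x|>C,\ |\Im x|<|\Re x|/C\}$. As
$x\to\infty$ in this sector they converge, uniformly in $h$, to the
coefficients of $-h^2\Delta-1$. We put $p=\sum a^0_\alpha(x)\xi^\alpha$.
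(The proof is the same on manifolds with finitely many Euclidean ends.
If $n=1$, read $L^2(\RR^0)=\mathbb C$.)

By Cauchy's inequalities, $H_p^2|x|^2=8|\xi|^2+o(1)$ as $x\to\infty$
with $\xi$ bounded. Hence, for $r_0$ large,
\begin{equation}\label{e:conv}
H_p^2|x|^2\ge1\quad\text{when } |x|\ge r_0\,,\ |p|\le1/2\,.
\end{equation}
A trajectory with $|p|\le1/2$ which reaches $|x|=r_0$ from inside, in
either time direction, therefore leaves the closed ball at once and
goes to infinity without returning. In particular
$\bigcup_{|E|\le1/2}K_E$ is compact.

\subsection{The Poincar\'e section}\label{s:dyn}
We assume that $dp\neq0$ on $p^{-1}(0)$ and that $K_0\ne\emptyset$. We
also assume that there are disjoint compact hypersurfaces with smooth
boundary, $\Sigma_1,\dots,\Sigma_J\subset p^{-1}(0)$, with union
$\Sigma$, such that:
\begin{enumerate}
\item[(A1)] $\partial\Sigma\cap K_0=\emptyset$, and every trajectory in
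$K_0$ meets $\Sigma$;
\item[(A2)] each $\Sigma_k$ lies in a compact contractible hypersurface
$\Sigma_k'\subset p^{-1}(0)$ which is transversal to $H_p$ and is
covered by one symplectic chart with values in $T^*\RR^{n-1}$.
\end{enumerate}
The assumptions of \cite[\S2.2]{NSZ} imply these, with
$\Sigma_k'=\Sigma_k$. (If $K_0=\emptyset$ there is no map to quantize,
and \S\ref{s:abs} with $B=0$ shows that $\cR$ contains no resonances.)
The following lemma, in the spirit of Bowen and Walters \cite{BW},
covers the first case of Theorem~\ref{t:1}. Hyperbolicity plays no role
in it, or anywhere below.

\begin{lem}
If $dp\ne0$ on $p^{-1}(0)$ and $K_0$ has topological dimension one,
then there is a section satisfying {\rm(A1)} and {\rm(A2)}.
\end{lem}

\begin{proof}
Through $\rho\in K_0$ take a small closed Darboux ball
$\Sigma'\subset p^{-1}(0)$, centred at $\rho$ and transversal to $H_p$.
Then $K_0$ contains a copy of $(K_0\cap\Sigma')\times[0,1]$. For
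nonempty compact metric spaces $\dim(Z\times[0,1])=\dim Z+1$ \cite{Hu},
so $K_0\cap\Sigma'$ has dimension zero. Thus $\rho$ lies in a set $Z$
which is open and closed in $K_0\cap\Sigma'$ and avoids
$\partial\Sigma'$. The union $O$ of the trajectories through $Z$ is
open in $K_0$. Choose $Z_1,\dots,Z_J$ so that the $O_k$ cover $K_0$.

For $k=2,\dots,J$ in turn, remove from $Z_k$ an open and closed subset
which contains $Z_k\cap\bigcup_{j<k}Z_j$ and is contained in
$\bigcup_{j<k}O_j$. The $Z_k$ become disjoint and the $O_k$ still cover
$K_0$. Now let $\Sigma_k$ be a small neighbourhood of $Z_k$ in
$\Sigma_k'$ with smooth boundary.
\end{proof}

\subsection{The Poincar\'e map}\label{s:map}
Let $Y$ be the disjoint union of $J$ copies of $\RR^{n-1}$, and use the
charts to regard $\Sigma$ as a subset of $T^*Y$. We write
$\sigma=(y,\eta)\in T^*Y$ and $(t,\tau)\in T^*\RR$. By Darboux's
theorem \cite[\S21.1--21.2]{Ho}, the charts extend to canonical
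transformations $\kappa$ from neighbourhoods of
$\Sigma_k'\times\{(0,0)\}$ into $T^*\RR^n$, with
\[ p\circ\kappa=\tau\,,\qquad
   \kappa(\sigma,t,\tau)=\Phi^t\kappa(\sigma,0,\tau)\,. \]
Fix $\eps>0$ and $0<\delta_0<1/4$ so small that $\kappa$ is defined and
injective near the closure of
\[ \Omega=\Sigma^\circ\times(-3\eps,3\eps)\times(-\delta_0,\delta_0)\,, \]
where $^\circ$ denotes the interior. Increase $r_0$ so that
$|x|<r_0$ on $\kappa(\overline\Omega)$. We always take
$\delta<\delta_0$.

A trajectory of energy $E$ is said to {\em cross} $\sigma\in\Sigma$
when it passes through $\kappa(\sigma,0,E)$. Successive crossings are
at least $6\eps$ apart in time. Put
\[ \cT_E=\{\sigma\in\Sigma:\kappa(\sigma,0,E)\in K_E\}\,. \]
By (A1) and compactness, trajectories in $K_0$ cross $\Sigma$ at
bounded intervals, and never on $\partial\Sigma$. By transversality,
there is then an open neighbourhood $D\Subset\Sigma^\circ$ of $\cT_0$
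on which, for small $E$, the time $t_+(\sigma,E)$ and the position
$F_E(\sigma)\in\Sigma^\circ$ of the next crossing are smooth in
$(\sigma,E)$. This symplectic map $F_E:D\to F_E(D)$ is the Poincar\'e
map. The set $D$ may be taken as small as we wish.

\begin{lem}\label{l:S}
There are compact sets $S_1\subset S^\circ$, $S\subset D$, such that
for $\delta$ small enough and $|E|\le\delta$:
\begin{enumerate}
\item[(a)] $\cT_E\subset S_1^\circ$ and $S\subset F_E(D)$;
\item[(b)] if a trajectory of energy $E$ crosses $\sigma\in\Sigma$, and
crosses $S$ both strictly earlier and strictly later, then
$\sigma\in S_1$;
\item[(c)] a trajectory of energy $E$ which is bounded in the past
crosses $S_1$ at arbitrarily negative times.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_\pm(\rho)\in(0,\infty]$ be the forward and backward exit times
of $\rho$ from $\{|x|<r_0\}$. They are continuous by \eqref{e:conv}.
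Put
\[ d_E(\sigma)=\min(T_+,T_-)\big(\kappa(\sigma,0,E)\big)\,, \]
so that $\cT_E=\{d_E=\infty\}$. The compact sets $\{d_0\ge\Lambda\}$
decrease to $\cT_0$ as $\Lambda\to\infty$. Fix $\Lambda$ so large that
\[ S=\{d_0\ge\Lambda\}\subset D\cap F_0(D)\,,\quad\text{and put}\quad
   S_1=\{d_0\ge\Lambda+\eps/2\}\,. \]
For small $\delta$ we have $S\subset F_E(D)$, and
$\min(d_E,\Lambda+\eps)$ differs from $\min(d_0,\Lambda+\eps)$ by at
most $\eps/4$ on $\Sigma$. Therefore
\[ \sigma\in S\ \Longrightarrow\ d_E(\sigma)\ge\Lambda-\eps/4\,,\qquad
   d_E(\sigma)\ge\Lambda+3\eps/4\ \Longrightarrow\ \sigma\in S_1^\circ\,. \]
This gives (a). In (b), $T_-$ at $\sigma$ exceeds its value at the
earlier crossing by at least $\eps$, and $T_+$ at $\sigma$ exceeds its
value at the later crossing by at least $\eps$. So
$d_E(\sigma)\ge\Lambda+3\eps/4$, and $\sigma\in S_1$.

For (c), the union of the trajectories with $|p|<\delta_0$ that cross
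$S_1^\circ$ is open and contains $K_0$. By compactness it contains
$K_E$ for small $E$. The limit points, as $t\to-\infty$, of a
trajectory bounded in the past form a nonempty invariant subset of
$K_E$. One of them is thus of the form $\kappa(\sigma,0,E)$ with
$\sigma\in S_1^\circ$, and (c) follows.
\end{proof}

\subsection{Quantization of the Poincar\'e map}\label{s:quant}
We say that $\cM(z)$ {\em quantizes} $F_{\Re z}$ if the following holds
uniformly in $z\in\cR$, with $E=\Re z$. First, $\cM(z)$ is
microlocalized to a compact part of the graph of $F_E$. Second,
microlocally near each point of the graph, and after composition on the
right with a metaplectic operator, its kernel is
\begin{equation}\label{e:fio}
(2\pi h)^{1-n}\int e^{\frac ih(\varphi(y,\eta,E)-y'\cdot\eta)}\,
 e^{-t_+\Im z/h}\,a_z(y,\eta;h)\,d\eta+\cO(h^\infty)\,.
\end{equation}
Here $\varphi(\cdot,\cdot,E)$ is a generating function of $F_E$, the
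return time $t_+$ is viewed as a function on the graph, and $a_z$ is
bounded in $\CIc$. Third, for real $z$ the operator is microlocally
unitary near $\cT_E$.

For real $z$, Egorov's theorem then gives
\begin{equation}\label{e:egM}
\cM(z)^*c^w\cM(z)=(\alpha\,F_z^*c)^w+hc_1^w\,,\qquad c\in\CIc(F_z(D))\,,
\end{equation}
where $\alpha$ is independent of $c$ and equals $1$ near $\cT_z$, and
$c_1$ is a symbol of order zero. Applied to the blocks of $\cM$ on
$L^2(Y)=L^2(\RR^{n-1})^J$, this is the property required in
\cite[\S2.3.2]{NSZ}.

\section{Preliminaries}\label{s:pre}

\subsection{Microlocalization}
We use the semiclassical calculus of \cite{DS,Zw}. The class of
compactly microlocalized pseudodifferential operators of order zero is
denoted by $\Pc$, and $c^w$ is the Weyl quantization of $c$. Norms are
$L^2$ norms unless indicated.

Uniform estimates will be proved along sequences. In statements about
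wavefront sets, $h$ runs through a sequence tending to $0$, and
\[ z=z(h)\in\cR\,,\qquad \Re z\to E\,. \]
By passing to subsequences, a family of operators is $\cO(h^\infty)$
uniformly in $z$ as soon as it maps unit vectors to $\cO(h^\infty)$
along every such sequence. A family $u=u(h)$ is {\em tempered} if
$\|u\|=\cO(h^{-N})$ for some $N$. Its wavefront set $\WF(u)$ is taken
in the finite part of phase space. We write $u\equiv v$ in a set if
$\WF(u-v)$ does not meet that set.

Two elementary facts on $Y\times\RR$ will be used. For bounded $t$ the
factors $e^{\pm izt/h}$ are polynomially bounded, and
\begin{equation}\label{e:tensor}
\WF(e^{izt/h}v(y))=\WF(v)\times\RR_t\times\{\tau=E\}\,.
\end{equation}
Next, let $w$ be tempered and compactly microlocalized. If $\WF(w)$
contains no point $(\sigma,t_0,\tau)$, $\tau\in\RR$, then for $c$
supported close to $\sigma$,
\begin{equation}\label{e:restr}
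\|c^ww(\cdot,t)\|_{L^2(Y)}=\cO(h^\infty)
\quad\text{uniformly for $t$ near $t_0$.}
\end{equation}

\subsection{Fourier integral operators}
For $A\in\Pc$ and bounded $t$, $e^{-itP/h}A$ is an $h$-Fourier integral
operator associated with $\Phi^t$, and by Egorov's theorem
\begin{equation}\label{e:eg}
A(t):=e^{-itP/h}Ae^{itP/h}\in\Pc\,,\qquad \WF(A(t))=\Phi^t(\WF(A))\,,
\end{equation}
see \cite[Chapters 10, 11]{Zw}.

We also need the standard normal form for operators of real principal
type. There is a compactly microlocalized $h$-Fourier integral operator
$U:L^2(Y\times\RR)\to L^2(\RR^n)$, associated with $\kappa$, such that
microlocally near $\overline\Omega$ and $\kappa(\overline\Omega)$
\begin{equation}\label{e:U}
U^*U=I\,,\qquad UU^*=I\,,\qquad U^*P=hD_t\,U^*\,.
\end{equation}
Near a point this is \cite[Proposition 3.5]{SZ2}, and the same proof
works over $\Sigma_k'$. Indeed, by contractibility there is an elliptic
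operator associated with $\kappa$ \cite[Chapter 8]{GuS}, and
multiplying it by $(U^*U)^{-1/2}$ makes it microlocally unitary. An
error $h^jr^w$ in $U^*PU-hD_t$, with $r$ real, is reduced by one order
on multiplying $U$ by $\exp(ih^{j-1}\phi^w)$, where $\partial_t\phi=-r$.
One then sums asymptotically. We cut $U$ off to a neighbourhood of
$\overline\Omega$ on which $\kappa$ is injective, and take its kernel
compactly supported, with $|x|<r_0$ on the support.

\subsection{Complex scaling}
Fix a large $r_1\ge r_0$ and a nondecreasing $g\in\CI(\RR)$ with $g=0$
on $(-\infty,r_1]$ and $g=1$ on $[2r_1,\infty)$. Let $P_\theta$ be the
restriction of $P$ to the contour $\{e^{i\theta g(|x|)}x:x\in\RR^n\}$,
regarded as an operator on $\RR^n$. We use the following facts, valid
for each $h$ and each small $\theta>0$, see \cite[\S3]{SZ1} and
\cite[\S5]{Sj}. For $|\arg(z+1)|<2\theta$, the operator
$P_\theta-z:H^2\to L^2$ is Fredholm of index zero and has a meromorphic
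inverse, and
\begin{equation}\label{e:cs}
\psi(P_\theta-z)^{-1}\psi=\psi R(z)\psi\,,\qquad
m_R(z)=\frac1{2\pi i}\tr\oint_z(w-P_\theta)^{-1}dw\,,
\end{equation}
where $\psi\in\CIc(\{|x|<r_1\})$. We take
\[ \theta=4M_0h\log(1/h)\,, \]
so that $|\Re z|\le1/4$ and $|\Im z|\le\theta/4$ on $\cR$, and these
facts apply there.

Define $W$ by
\begin{equation}\label{e:W}
(1+i\theta)(P_\theta-z)=P-\Re z+\theta W\,.
\end{equation}
Then $W=\theta^{-1}(P_\theta-P)+i(P_\theta-z)-i\Im z/\theta$ is a
semiclassical differential operator of order two, whose coefficients
are uniformly bounded with all derivatives. For $|x|\ge2r_1$ we have
$P_\theta=\sum a_\alpha(e^{i\theta}x,h)(e^{-i\theta}hD_x)^\alpha$, and
Cauchy's inequalities give
\[ W=-i\,(-h^2\Delta+1+\Re z+\Im z/\theta)+W'\,, \]
where the coefficients of $W'$ and their first derivatives tend to $0$
as $|x|\to\infty$ and $h\to0$. Integrating by parts, we find
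$r_2\ge2r_1$ such that for small $h$
\begin{equation}\label{e:damp}
\Im\la Wv,v\ra\le-\tfrac14\|v\|^2\,,\qquad
v\in H^2\,,\quad \supp v\subset\{|x|\ge r_2\}\,.
\end{equation}

\subsection{Propagation of singularities}
By \eqref{e:conv}, the incoming region
\[ \cI=\{|x|>r_2\,,\ H_p|x|^2<0\,,\ |p|<1/2\} \]
is invariant under the backward flow. Every trajectory with $|p|<1/2$
which is unbounded in the past meets it.

\begin{lem}\label{l:prop}
Let $u\in H^2$ and $f=(P_\theta-z)u$ be tempered.
\begin{enumerate}
\item[(a)] $\WF(u)\subset p^{-1}(E)\cup\WF(f)$. A trajectory segment in
$p^{-1}(E)\setminus\WF(f)$ is either contained in $\WF(u)$ or disjoint
from it.
\item[(b)] If $\WF(f)\cap\cI=\emptyset$, then $\WF(u)\cap\cI=\emptyset$.
\item[(c)] If $\WF(u)=\emptyset$ and $\|f\|=\cO(h^\infty)$, then
$\|u\|=\cO(h^\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion in (a) is the elliptic estimate. Say that $u=\cO(h^s)$ on
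an open set $\cV$ if $\|Au\|=\cO(h^s)$ for all $A\in\Pc$ with
$\WF(A)\subset\cV$. This property is local, and it holds everywhere for
some $s$. For (a) and (b) we show that $s$ can always be increased by
$1/8$.

Suppose that $u=\cO(h^s)$ on an open set
$\cV\subset\{|p|<1/2\}\setminus\WF(f)$, and that the operators $A(t)$
of \eqref{e:eg} are microlocalized in $\cV$ for $0\le t\le T$. Put
$u_t=A(t)u$. Since $\partial_tA(t)=-(i/h)[P,A(t)]$, \eqref{e:W} gives
\[ \partial_tu_t=-\frac ih(P-\Re z+\theta W)u_t
   -\frac{i\theta}h[A(t),W]u+\cO(h^\infty)\,. \]
The commutator lies in $h\Pc$ and is microlocalized in $\cV$, so
$\|[A(t),W]u\|=\cO(h^{s+1})$. As $P$ is self-adjoint,
\begin{equation}\label{e:gron}
\partial_t\|u_t\|^2=8M_0\log(1/h)\Im\la Wu_t,u_t\ra
 +\cO(h^{2s+1}\log(1/h))\,.
\end{equation}

(a) Since $\xi$ is bounded on $\{|p|<1/2\}$, we have
$8M_0|\la Wu_t,u_t\ra|\le C\|u_t\|^2+\cO(h^\infty)$, with $C$
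independent of $A$ and $s$. It suffices to treat segments of duration
$T\le1/(2C)$ with one endpoint outside $\WF(u)$. Say this is the
initial point; the other case is the same with time reversed. Let
$\cV_0$ be a small neighbourhood of that point, and
$\cV=\bigcup_{0\le t\le T}\Phi^t(\cV_0)$. If $\WF(A)\subset\cV_0$, then
$u_0=\cO(h^\infty)$, and Gronwall's inequality gives
\[ \|u_t\|^2=\cO(h^{2s+1-CT}\log(1/h))=\cO(h^{2s+1/4})\,. \]
So $u=\cO(h^{s+1/8})$ on each $\Phi^t(\cV_0)$, and hence on $\cV$. By
induction, $\cV\cap\WF(u)=\emptyset$.

(b) Take $\cV=\cI$ and $T=1/M_0$. By backward invariance, $A(T)$ can be
any element of $\Pc$ microlocalized in $\cI$. By \eqref{e:damp}, the
first term on the right of \eqref{e:gron} is at most
$-2M_0\log(1/h)\|u_t\|^2+\cO(h^\infty)$. Hence
\[ \|u_T\|^2\le h^2\|u_0\|^2+\cO(h^{2s+1}\log(1/h))=\cO(h^{2s+1/4})\,, \]
and we conclude by induction again.

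(c) Let $\psi\in\CIc(\RR^n)$ equal $1$ near $\{|x|\le r_2\}$. As
$P_\theta-z$ is elliptic for large $\xi$, $u$ is $\cO(h^\infty)$ in
$H^2$ on compact sets. So $v=(1-\psi)u$ satisfies
$(P_\theta-z)v=\cO(h^\infty)$. By \eqref{e:W} and \eqref{e:damp},
$\theta\|v\|^2/4\le2\|(P_\theta-z)v\|\,\|v\|$, and thus
$v=\cO(h^\infty)$.
\end{proof}

\section{An absorbing section}\label{s:abs}

\subsection{The operator $Q(z)$}
Choose $b\in\CIc(S^\circ;\RR)$ equal to $1$ near $S_1$, and put
$B=b^w$. Choose a real $q\in\CI(T^*Y)$ with $q<0$ on $S$ and
$q-1\in\CIc(D)$. Let $\Pi=\Pi_h$ be the spectral projection of $q^w$ on
$(-\infty,0]$, and let $\cH$ be its range. Then
\begin{equation}\label{e:Pi}
\rank\Pi\le\|q^w-I\|_{\rm HS}^2=\cO(h^{1-n})\,,\qquad
\Pi B=B+\cO(h^\infty)=B\Pi+\cO(h^\infty)\,.
\end{equation}
For the second statement take $f\in\CIc((-\infty,0))$ equal to $1$ near
$q(S)$. Then $\Pi f(q^w)=f(q^w)$, and $f(q^w)B=B+\cO(h^\infty)$ by the
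functional calculus \cite[Chapter 8]{DS}.

Let $\beta\in\CIc((-\eps,\eps))$ have integral $1$. Let
$\chi\in\CI(\RR)$ equal $0$ for $t\le\eps$ and $1$ for $t\ge2\eps$.
Define
\[ R_+u=\int\beta(t)e^{-izt/h}(U^*u)(\cdot,t)\,dt\,,\qquad
   R_-v=U\big(\chi'(t)e^{izt/h}v\big)\,. \]
These operators are entire in $z$, with norms
$\cO(e^{2\eps|\Im z|/h})$, which is polynomial in $1/h$ on $\cR$. Put
\begin{equation}\label{e:Q}
\begin{gathered}
X_+=\Pi BR_+:L^2(\RR^n)\to\cH\,,\qquad X_-=R_-B\Pi:\cH\to L^2(\RR^n)\,,\\
Q_0(z)=(i/h)(P_\theta-z)\,,\qquad Q(z)=Q_0(z)+X_-X_+\,.
\end{gathered}
\end{equation}

\subsection{Microlocal study near $\Sigma$}
In the next two statements $u\in H^2(\RR^n)$ and $v\in L^2(Y)$ are
tempered, and
\begin{equation}\label{e:eq}
Q(z)u=R_-Bv+\cO(h^\infty)\quad\text{in } L^2\,.
\end{equation}
By \eqref{e:Pi}, this means that $Q_0u=R_-v_1+\cO(h^\infty)$, where
$v_1=Bv-B^2R_+u$. Hence, by \eqref{e:tensor} and
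Lemma~\ref{l:prop}(a),
\begin{equation}\label{e:Z}
\WF(Q_0u)\subset Z:=\kappa(S\times[\eps,2\eps]\times\{E\})\,,\qquad
\WF(u)\subset p^{-1}(E)\,.
\end{equation}

\begin{lem}\label{l:box}
We have $R_+u\equiv(U^*u)|_{t=0}$ in $\Sigma^\circ$, and
\begin{equation}\label{e:box}
U^*u\equiv e^{izt/h}\big((I-\chi(t)B^2)R_+u+\chi(t)Bv\big)
\quad\text{in }\Omega\,.
\end{equation}
\end{lem}

\begin{proof}
Put $w(t)=e^{-izt/h}(U^*u)(\cdot,t)$. The function
\[ e^{izt/h}(\partial_tw-\chi'v_1)
   =(i/h)(hD_t-z)U^*u-\chi'(t)e^{izt/h}v_1 \]
is compactly microlocalized. Its wavefront set lies in $\{\tau=E\}$ by
\eqref{e:Z}, and avoids $\Omega$ by \eqref{e:U}. So for
$c\in\CIc(\Sigma^\circ)$, \eqref{e:restr} gives
$c^w(\partial_tw-\chi'v_1)=\cO(h^\infty)$, locally uniformly in
$|t|<3\eps$. Integrating in $t$,
\[ c^ww(t)=c^w\big(w(0)+\chi(t)v_1\big)+\cO(h^\infty)\,. \]
Since $\chi=0$ on $\supp\beta$, this gives
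$c^wR_+u=c^ww(0)+\cO(h^\infty)$, and both claims follow.
\end{proof}

In particular, for $\sigma\in\Sigma^\circ$ and $-3\eps<t<\eps$,
\begin{equation}\label{e:in}
\kappa(\sigma,t,E)\in\WF(u)\iff\sigma\in\WF(R_+u)\,.
\end{equation}
For $2\eps<t<3\eps$ the amplitude $R_+u$ has been replaced by
$(I-B^2)R_+u+Bv$. Over $S_1$ the arriving wave is thus absorbed
completely.

\subsection{Invertibility}

\begin{prop}\label{p:WF}
If $\rho\in\WF(u)$, then the trajectory of $\rho$ crosses $\WF(Bv)$ at
some strictly negative time.
\end{prop}

\begin{proof}
Suppose not, and let $\gamma=\{\Phi^t\rho:t\le0\}$. We claim that
$\gamma\setminus Z\subset\WF(u)$. Follow $\gamma$ backwards from
$\rho$. As long as we are outside $Z$, we stay in $\WF(u)$ by
Lemma~\ref{l:prop}(a). Suppose that we reach, or start at, a point
$\kappa(\sigma,t,E)\in\WF(u)$ with $\sigma\in S$ and $\eps\le t<3\eps$.
By assumption $\sigma\notin\WF(Bv)$, so \eqref{e:box} forces
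$\sigma\in\WF(R_+u)$. By \eqref{e:in}, $\kappa(\sigma,t',E)\in\WF(u)$
for $0\le t'<\eps$, and we can continue on the other side of $Z$. This
proves the claim.

If $\gamma$ is unbounded, it meets $\cI$, contradicting
Lemma~\ref{l:prop}(b). If $\gamma$ is bounded, then by
Lemma~\ref{l:S}(c) it contains a whole segment
$\{\kappa(\sigma,t,E):|t|<3\eps\}$ with $\sigma\in S_1$. Near $\sigma$
we have $(I-B^2)R_+u\equiv0$ and $Bv\equiv0$. By \eqref{e:box}, the
points of the segment with $t>2\eps$ are not in $\WF(u)$, which
contradicts the claim.
\end{proof}

\begin{prop}\label{p:inv}
There is $N$ such that, for small $h$ and all $z\in\cR$, the operator
$Q(z):H_h^2\to L^2$ is invertible and $\|Q(z)^{-1}\|\le h^{-N}$.
\end{prop}

\begin{proof}
As a finite rank perturbation of $Q_0(z)$, the operator $Q(z)$ is
Fredholm of index zero. Also
$\|u\|_{H^2_h}\le C(\|P_\theta u\|+\|u\|)$. So it suffices to show that
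$\|u\|\le h^{-N}\|Q(z)u\|$ for some $N$ and all small $h$.

If this fails, there are $h_j\to0$, $z_j$ and $u_j$ with $\|u_j\|=1$
and $\|Q(z_j)u_j\|\le h_j^j$, and we may assume that $\Re z_j$
converges. This is \eqref{e:eq} with $v=0$, so $\WF(u)=\emptyset$ by
Proposition~\ref{p:WF}. Since $U$ is compactly microlocalized,
$R_+u=\cO(h^\infty)$, and hence $Q_0u=\cO(h^\infty)$.
Lemma~\ref{l:prop}(c) now gives $\|u\|=\cO(h^\infty)$, a contradiction.
\end{proof}

\section{The effective Hamiltonian}\label{s:eff}

The operators of Theorem~\ref{t:1} are
\begin{equation}\label{e:M}
\cM(z)=BR_+\,Q(z)^{-1}R_-B\,,\qquad
M(z)=\Pi\cM(z)\Pi=X_+Q(z)^{-1}X_-\,.
\end{equation}
They are holomorphic near $\cR$. By \eqref{e:Pi} and
Proposition~\ref{p:inv}, $M=\cM+\cO(h^\infty)$.

\subsection{$\cM$ is an open quantum map}

\begin{prop}\label{p:fio}
The operator $\cM(z)$ quantizes $F_{\Re z}$, and \eqref{e:egM} holds
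with $\alpha=b^2\,(b\circ F_z)^2$.
\end{prop}

\begin{proof}
Because of the factors $B$ in \eqref{e:M}, it suffices to describe
$c^w\cM(z)$ for $c$ supported near a point $\sigma_0'\in S$ and $\Re z$
near a point $E_0\in[-\delta,\delta]$. Choose $t_0>0$ and these
neighbourhoods so that, throughout their closures,
\[ 2\eps<t_+(F_E^{-1}\sigma',E)-t_0<3\eps\,, \]
and define
\[ \cN(z)v=\Big(U^*e^{-it_0(P-z)/h}\,U\big(e^{izt/h}v\big)\Big)\Big|_{t=0}\,. \]

\smallskip\noindent{\em Step 1. We show that, uniformly in $z$,}
\begin{equation}\label{e:MN}
c^w\cM(z)=c^wB\,\cN(z)\,B+\cO(h^\infty)\,.
\end{equation}
Take a sequence with $\Re z\to E$ and $\|v\|=1$. Then
$u=Q(z)^{-1}R_-Bv$ is tempered and solves \eqref{e:eq}, and
$\cM v=BR_+u$. So it is enough to show that $R_+u\equiv\cN Bv$ near
each $\sigma'\in S\cap\supp c$. Put $\sigma=F_E^{-1}\sigma'$.

First, $(I-B^2)R_+u\equiv0$ near $\sigma$. This is clear if
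$\sigma\notin\WF(R_+u)$. Otherwise $\kappa(\sigma,0,E)\in\WF(u)$ by
\eqref{e:in}, so by Proposition~\ref{p:WF} its trajectory crossed $S$
earlier. It also crosses $S$ later, at $\sigma'$. By
Lemma~\ref{l:S}(b), $\sigma\in S_1$, and $b=1$ near $\sigma$.

Let $\rho'=\kappa(\sigma',0,E)$. By \eqref{e:box} and the choice of
$t_0$ we now have
\[ u\equiv U\big(e^{izt/h}Bv\big)\quad\text{near }\
   \Phi^{-t_0}\rho'=\kappa(\sigma,t_+(\sigma,E)-t_0,E)\,. \]
The trajectory from this point to $\rho'$ avoids $Z$, since $\sigma'$
is the next crossing after $\sigma$. It also stays in $\{|x|<r_0\}$,
where $P_\theta=P$. Therefore \eqref{e:eg} and \eqref{e:Z} give
\[ u-e^{-it_0(P-z)/h}u=\frac ih\int_0^{t_0}e^{-is(P-z)/h}(P-z)u\,ds
   \equiv0\quad\text{near }\rho'\,. \]
Using \eqref{e:eg} again, $u\equiv e^{-it_0(P-z)/h}U(e^{izt/h}Bv)$ near
$\rho'$. Both sides have wavefront set in $p^{-1}(E)$. We apply $U^*$
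and restrict to $t=0$, using \eqref{e:restr} and Lemma~\ref{l:box}, and
obtain $R_+u\equiv\cN Bv$ near $\sigma'$. This proves \eqref{e:MN}.

\smallskip\noindent{\em Step 2. We compute $\cN(z)$ near $\supp c$.}
Only the part of $V=U^*e^{-it_0P/h}U$ near the points considered in
Step~1 contributes. There, by \eqref{e:U}, $V$ is a microlocally
unitary Fourier integral operator which commutes microlocally with
$hD_t$. Its canonical transformation is
\[ (\sigma,t',\tau)\longmapsto
   \big(F_\tau\sigma,\ t'+t_0-t_+(\sigma,\tau),\ \tau\big)\,. \]
After a linear symplectic change of $\sigma$, we may assume that
$dF_{E_0}$ is the identity at $F_{E_0}^{-1}\sigma_0'$. Shrinking the
neighbourhoods if necessary, the transformation then has a generating
function. Since $\tau$ is preserved, this function has the form
$\varphi(y,\eta,\tau)+(t-t_0)\tau$, where $\varphi(\cdot,\cdot,\tau)$
generates $F_\tau$ and $\partial_\tau\varphi=t_+$. So $V$ has the
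kernel
\[ (2\pi h)^{-n}\iint
   e^{\frac ih(\varphi(y,\eta,\tau)-y'\cdot\eta+(t-t'-t_0)\tau)}
   a(y,t,\eta,\tau;h)\,d\eta\,d\tau\,. \]
The commutator $[hD_t,V]$ has amplitude $hD_ta$, so $a$ may be taken
independent of $t$. In other words $V=e^{-it_0D_t}V_0(hD_t)$
microlocally, where $V_0(\tau)$ is the Fourier integral operator on $Y$
with phase $\varphi(y,\eta,\tau)-y'\cdot\eta$ and amplitude
$a(y,\eta,\tau;h)$. The product $V_0(\tau)^*V_0(\tau)$ is
pseudodifferential, and its symbol, as a function of $(\sigma,\tau)$,
is that of $V^*V$. Hence each $V_0(\tau)$ is microlocally unitary. For
real $z$ we have $\cN(z)=V_0(z)$ microlocally, because
$hD_te^{izt/h}=ze^{izt/h}$.

For general $z\in\cR$ write $E=\Re z$ and substitute $s=t'+t_0$. Then
$\cN(z)$ has the phase $\varphi(y,\eta,E)-y'\cdot\eta$ and the
amplitude
\[ \frac1{2\pi h}\iint
   e^{\frac ih(\varphi(y,\eta,\tau)-\varphi(y,\eta,E)-s(\tau-E))}\,
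   e^{-s\Im z/h}\,\beta_1(s)\,a(y,\eta,\tau;h)\,ds\,d\tau\,, \]
where $\beta_1$ is a cutoff equal to $1$ near $t_+$. The only critical
point is $\tau=E$, $s=t_+$. The critical value is $0$, and the Hessian
has determinant $-1$ and signature $0$. Each derivative of
$e^{-s\Im z/h}$ costs a factor $\cO(\log(1/h))$. Thus the $j$th term of
the stationary phase expansion is
$e^{-t_+\Im z/h}\cO_{\CI}(h^j\log^{2j}(1/h))$, and the remainder is
smaller than any given power of $h$ once enough terms are taken. The
amplitude is therefore
\[ e^{-t_+\Im z/h}\big(a(y,\eta,E;h)+\cO_{\CI}(h\log^2(1/h))\big)\,. \]

So $\cN(z)$ has the form \eqref{e:fio}, and by the same expansion so
does $B\cN(z)B$. For real $z$ the latter is microlocally unitary near
$\cT_z=F_z(\cT_z)\subset S_1$, and Egorov's theorem gives the formula
for $\alpha$.
\end{proof}

\subsection{The rank of $M$}

\begin{lem}\label{l:rank}
For small $\delta$ and $h$, and all $z\in\cR$, we have
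$\rank M(z)\ge h^{1-n}/C_0$.
\end{lem}

\begin{proof}
Take $\sigma_0\in\cT_0$. If $\delta$ and $r>0$ are small, the closed
ball of radius $r$ about $\sigma_0$ and its images under $F_E$,
$|E|\le\delta$, lie in $S_1$. Let $\cH_0$ be spanned by the
eigenfunctions of the harmonic oscillator $(|\sigma-\sigma_0|^2)^w$
with eigenvalues at most $r^2$. Then $\dim\cH_0\ge h^{1-n}/C_0$, and
every sequence of unit vectors $v\in\cH_0$ has nonempty wavefront set,
contained in that ball. We show that $M(z)$ is injective on $\cH_0$ for
small $h$.

Otherwise there is such a sequence with $Mv=0$, and so
$\cM v=\cO(h^\infty)$. Take $\sigma\in\WF(v)$ and $u=Q^{-1}R_-Bv$. As
$\sigma\in S_1$, \eqref{e:box} shows that
$\kappa(\sigma,t,E)\in\WF(u)$ for $2\eps<t<3\eps$. By
Lemma~\ref{l:prop}(a) and \eqref{e:in}, $F_E\sigma\in\WF(R_+u)$. Since
$F_E\sigma\in S_1$, it lies in $\WF(BR_+u)=\WF(\cM v)$, a
contradiction.
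\end{proof}

\subsection{The resolvent and the resonances}\label{s:res}

\begin{thm}\label{t:2}
For small $h$ and $z\in\cR$ the following Grushin problem, from
$H^2_h\times\cH$ to $L^2\times\cH$, is well posed, with polynomially
bounded inverse:
\begin{equation}\label{e:gr}
\begin{pmatrix}Q_0&X_-\\X_+&-I\end{pmatrix}^{-1}
=\begin{pmatrix}Q^{-1}&Q^{-1}X_-\\X_+Q^{-1}&M-I\end{pmatrix}.
\end{equation}
Moreover,
\begin{gather}
(P_\theta-z)^{-1}=\frac ih\Big(Q^{-1}+Q^{-1}X_-(I-M)^{-1}X_+Q^{-1}\Big)\,,
\label{e:res}\\
m_R(z)=\frac1{2\pi i}\oint_z\frac{\zeta'(w)}{\zeta(w)}\,dw\,,\qquad
\zeta=\det(I-M)\,.\label{e:mult}
\end{gather}
If $\psi\in\CIc(\{|x|<r_1\})$ and $|\Re z|\le\delta/2$, then
\begin{equation}\label{e:bd}
\|\psi R(z)\psi\|\le Ch^{-1}e^{C|\Im z|/h}\big(1+\|(I-M(z))^{-1}\|\big)\,.
\end{equation}
\end{thm}

\begin{proof}
Formula \eqref{e:gr} is checked by multiplication, using
$Q=Q_0+X_-X_+$, and the bound is Proposition~\ref{p:inv}. By the Schur
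complement formula, $Q_0$ is invertible exactly when $I-M$ is, and then
\eqref{e:res} holds.

For \eqref{e:mult}, write $Q_0=QG$ with $G=I-Q^{-1}X_-X_+$. Then
$\det G=\det(I-X_+Q^{-1}X_-)=\zeta$. With $H=Q^{-1}\partial_zQ$,
\[ (z-P_\theta)^{-1}=Q_0^{-1}\partial_zQ_0
   =H+G^{-1}[H,G]+G^{-1}\partial_zG\,. \]
The first term is holomorphic. The second has finite rank and, by
cyclicity, trace zero. The third has trace $\zeta'/\zeta$. Integrating
over a small circle and using \eqref{e:cs} gives \eqref{e:mult}.

For \eqref{e:bd} we may assume that $0\le\psi\le1$ and that $\psi=1$ on
the support of $U$. By \eqref{e:res} and the bounds on $R_\pm$, it
suffices to show that $\Gamma=\psi Q^{-1}\psi$ is
$\cO(e^{C|\Im z|/h})$. We use the maximum principle, as in \cite{TZ}.
For $\Im z>0$ the operator $\Gamma_0=\psi Q_0^{-1}\psi$ has norm at
most $h/\Im z$, by \eqref{e:cs}. Also $\|X_-X_+\|\le C_1$ there,
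because $\supp\beta$ precedes $\supp\chi'$. The identity
$\Gamma=\Gamma_0-\Gamma_0X_-X_+\Gamma$ then gives $\Gamma=\cO(1)$ for
$\Im z\ge2C_1h$. For $|E|\le\delta/2$ consider
\[ e^{-(z-E)^2/\theta^2}\,e^{-iNz/(M_0h)}\,\Gamma(z)
   \quad\text{on }\ [-\delta,\delta]+i[-\theta/4,2C_1h]\,. \]
This function is $\cO(1)$ on the top side. By Proposition~\ref{p:inv}
it is $\cO(1)$ on the bottom side and $\cO(h^\infty)$ on the vertical
sides. Hence it is $\cO(1)$ inside, and taking $E=\Re z$ gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Part (i) is \eqref{e:mult}. Part (ii) is Proposition~\ref{p:fio} and
the remark after \eqref{e:M}. Part (iii) is Lemma~\ref{l:rank} and
\eqref{e:Pi}.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{t:2} is the counterpart of \cite[Theorem 2]{NSZ}. That
result has explicit exponents in weighted norms, whereas our norms are
unweighted and the constants $N$ and $C$ are not explicit. From
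\eqref{e:res} one also gets $(I-M(z))^{-1}=I-ihX_+R(z)X_-$. So $M(z)$
depends neither on the complex scaling nor on $M_0$.

\end{document}
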